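# Large deviations for compound multivariate Hawkes processes without steepness: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karim, Laeven and Mandjes state a large deviation principle (LDP) for marked compound multivariate Hawkes processes. Their argument rests on steepness of the limiting cumulant. We give a short elementary proof that needs no steepness and quotes no large deviation theorem. The statement itself needs a correction: it fails for a two-type process with bounded marks and claims. Our proof covers exactly the cases in which it is true. We also find the correct rate function whenever every immigrating type can occur as an offspring, in particular for all irreducible processes. Without that condition there may be no LDP at all.

## 1. Introduction

### The model

We use the cluster construction of Hawkes and Oakes [5], as in [7]. Immigrants of type $j\in\{1,\dots,d\}$ arrive on $(0,\infty)$ as independent Poisson processes of rates $\lambda_j\ge0$, with $\lambda=\sum_j\lambda_j>0$.

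Every point of type $j$ independently receives a mark $B_j=(B_{ij})_i\in[0,\infty)^d$ and an independent claim $U_j\in[0,\infty)^m$. Given its mark, a point of type $j$ born at time $s$ has children of each type $i$ according to independent Poisson processes on $(s,\infty)$ of intensity $B_{ij}g_{ij}(\cdot-s)$. The functions $g_{ij}\ge 0$ are non-increasing, with finite integrals $c_{ij}$. Let $Z(t)$ be the sum of the claims of all points born by time $t$.

Put $h_{ij}=c_{ij}\mathbb EB_{ij}$ and $H=(h_{ij})$. Throughout we assume:

**(Mom)** $H$ has spectral radius less than $1$, and $\mathbb Ee^{\eta(|B_j|+|U_j|)}<\infty$ for some $\eta>0$ and all $j$.

A *cluster* is a point together with all its descendants. It is a.s. finite, because $\sum_nH^n$ converges. Let $S_{ij}$ be the number of points of type $i$ in a cluster whose ancestor has type $j$. Define
$$
f_j(z)=\mathbb E\prod_iz_i^{S_{ij}},\qquad M_j(\theta)=\mathbb Ee^{\theta\cdot U_j},\qquad \Lambda(\theta)=\sum_{j:\lambda_j>0}\lambda_j\big(f_j(M(\theta))-1\big).
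$$

For a function $\Gamma$ on $\mathbb R^m$, write $\Gamma^*(x)=\sup_\theta(\theta\cdot x-\Gamma(\theta))$. The LDP for $Z(t)/t$ with a lower semicontinuous rate function $J$ consists of the *lower bound* and the *upper bound*
$$
\liminf_{t\to\infty}\tfrac1t\log\mathbb P(Z(t)/t\in G)\ge-\inf_GJ,\qquad
\limsup_{t\to\infty}\tfrac1t\log\mathbb P(Z(t)/t\in F)\le-\inf_FJ,
$$
for open $G$ and closed $F$. The rate function is *good* if its sublevel sets are compact.

### Previous results

In the univariate case, LDPs are due to Bordenave and Torrisi [1] for the counting process, Stabile and Torrisi [9] with claims, and Karabash and Zhu [6] with marks. For the general model, the main theorem of Karim, Laeven and Mandjes is the following.

> **Statement KLM** [7, Theorem 1]. $Z(t)/t$ satisfies the LDP with good rate function $\Lambda^*$.

They assume the conditions on $H$ and on the marks in (Mom). They also assume that the range of $M$ contains certain critical points $\hat z\in(0,\infty)^d$ (their Assumption 3), and from this they infer that $M$ is finite near $0$. We keep only this last property.

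Their argument identifies $\Lambda$ with the limiting cumulant of $Z$, describes its domain through the preimage and implicit function theorems, derives steepness from a singular Jacobian, and applies the Gärtner–Ellis theorem. Leblanc [8] gives a more elementary description of the domain, for unmarked processes and non-negative exponents. The paper [7] remains the reference for the multivariate LDP (see, for example, [3]), and I know of no other proof or correction.

### What is new

Put
$$
\Lambda_t(\theta)=\tfrac1t\log\mathbb Ee^{\theta\cdot Z(t)},\qquad \bar\Lambda=\limsup_{t\to\infty}\Lambda_t,\qquad D=\{\bar\Lambda<\infty\},
$$
$$
I(x)=\sup_{\theta\in D}\big(\theta\cdot x-\Lambda(\theta)\big).
$$
Call a set $F$ *increasing* if $F+[0,\infty)^m\subseteq F$.

**Theorem 1.**

(a) Both $\Lambda^*$ and $I$ are good rate functions, and $I=\bar\Lambda^*$. The lower bound holds with $\Lambda^*$. The upper bound holds with $I$, and on closed increasing sets it holds with $\Lambda^*$.

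(b) Statement KLM holds if and only if

**(Fin)** $\bar\Lambda$ is finite on the interior of $\{\Lambda<\infty\}$.

(c) Condition (Fin) holds if $m=1$ or $d=1$.

Write $j\to i$ if $h_{ij}>0$, and call $j$ an *immigrant type* if $\lambda_j>0$. Consider the condition

**(Par)** Every immigrant type is the end of a directed path of positive length that starts at an immigrant type.

It holds, for example, if $H\neq0$ is irreducible or if all $h_{jj}>0$.

**Theorem 2.** Under (Par), $Z(t)/t$ satisfies the LDP with good rate function $I=\bar\Lambda^*$. Moreover,
$$D=\{\theta:\mathbb Ee^{\theta\cdot Z(t)}<\infty\text{ for all }t\}.$$

**Theorem 3.** Among the models satisfying (Mom) and Assumptions 1–3 of [7], there is

(a) one with $d=m=2$, all $h_{ij}>0$, and bounded marks and claims, for which Statement KLM is false;

(b) one for which $Z(t)/t$ satisfies no LDP, whatever the rate function.

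Thus Statement KLM cannot be proved as written. Theorem 1 proves it in every case where it is true, without Assumption 3. If $\Lambda$ in the statement is read as the true limiting cumulant, then Theorem 2 proves it under (Par), and Theorem 3(b) shows that some extra condition is needed. The ruin and exceedance applications in [7] use the LDP only for one coordinate or for increasing sets, and Theorem 1 supplies those bounds with no extra condition.

The short proof of Statement KLM consists of Section 2 and Steps 1–4 of Section 3. Its idea is to discard large or long-lived clusters before tilting. The cumulant then becomes finite and smooth everywhere, so the boundary of its domain never has to be studied.

Lemma 1 is the usual Chernoff argument. Truncating and then tilting is the classical device from the proof of Cramér's theorem [2, §2.2]. The Poisson formula (2) is used in the same way in [1], and inductions over generations like Lemma 3 appear in [4, 8].

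## 2. Two general bounds

**Lemma 1.** Let $\Gamma:\mathbb R^m\to(-\infty,\infty]$ be finite near $0$, with $\Gamma(0)=0$. Suppose that random vectors $Y(t)$ satisfy $\limsup t^{-1}\log\mathbb Ee^{\theta\cdot Y(t)}\le\Gamma(\theta)$ for all $\theta$, as $t\to\infty$, possibly along a sequence. Then $\Gamma^*$ is a good rate function, and $Y(t)/t$ satisfies the upper bound with $\Gamma^*$.

*Proof.* For real $\gamma$, the set $\{\Gamma^*>\gamma\}$ is the union over $\theta$ of the open sets $O_\theta=\{x:\theta\cdot x-\Gamma(\theta)>\gamma\}$. For small $\eta>0$, the sets $O_{\pm\eta e_i}$ cover all of $\mathbb R^m$ outside a compact box. So $\{\Gamma^*\le\gamma\}$ is compact, and a closed set $F$ with $\inf_F\Gamma^*>\gamma$ is covered by finitely many $O_\theta$. By Markov's inequality, $\mathbb P(Y(t)/t\in O_\theta)\le e^{-t\gamma+o(t)}$ for each of them. ∎

By a *shot noise* we mean a process
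$$Y(t)=\sum_{T_n\le t}X_n(t-T_n).$$
Here $(T_n)$ is a Poisson process of rate $\nu$ on $(0,\infty)$, and the shots $X_n(\cdot)$ are i.i.d. copies, independent of $(T_n)$, of an $\mathbb R^m$-valued process $X(\cdot)$. We require that $X(u)$ equals a final value $X$ for all $u\ge L$, where $L$ is an a.s. finite random time. Write $W(t)=\sum_{T_n\le t}X_n$ for the sum of the final values.

**Lemma 2.** Let $Y$ be a shot noise and put $\Gamma(\theta)=\nu(\mathbb Ee^{\theta\cdot X}-1)$. Suppose that $x\in\mathbb R^m$ and $\gamma,R>0$ satisfy $\theta\cdot x-\Gamma(\theta)<\gamma$ for all $|\theta|\le R$. Then
$$
\liminf_{t\to\infty}\tfrac1t\log\mathbb P\big(|Y(t)/t-x|<2\gamma/R\big)\ge-\gamma .
$$

*Proof.* **Truncate.** Call a shot *$k$-small* if $|X|\le k$ and $L\le k$. The functions
$$\Gamma_k(\theta)=\nu\big(\mathbb E[e^{\theta\cdot X};\,k\text{-small}]-1\big)$$
are finite and smooth, and they increase to $\Gamma$. The open sets $\{\theta:\theta\cdot x-\Gamma_k(\theta)<\gamma\}$ therefore increase and cover the compact ball $|\theta|\le R$. Fix $k$ for which the $k$-th set contains the ball.

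**Choose the tilt.** The function $\theta\cdot x-\Gamma_k(\theta)-\gamma|\theta|^2/R^2$ is non-negative at $0$ and negative on $|\theta|=R$. So its maximum over the ball is attained at an interior point $\theta$. At that point $y:=\nabla\Gamma_k(\theta)=x-2\gamma\theta/R^2$, whence
$$
|y-x|<2\gamma/R,\qquad \theta\cdot y-\Gamma_k(\theta)\le\theta\cdot x-\Gamma_k(\theta)<\gamma. \tag{1}
$$

**Tilt.** Let $A_s$ be the event that all shots arriving by time $s$ are $k$-small. Summing over their Poisson number gives $\mathbb E[e^{\zeta\cdot W(s)};A_s]=e^{s\Gamma_k(\zeta)}$ for all $\zeta$. Hence
$$d\mathbb Q_s=e^{\theta\cdot W(s)-s\Gamma_k(\theta)}1_{A_s}\,d\mathbb P$$
is a probability measure, under which $W(s)$ has mean $sy$ and covariance $s\nabla^2\Gamma_k(\theta)$. By Chebyshev's inequality, the event $A'_s=A_s\cap\{|W(s)-sy|\le s^{2/3}\}$ has $\mathbb Q_s(A_s')\to1$. By (1), for large $s$,
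$$
\mathbb P(A'_s)\ge e^{-s(\theta\cdot y-\Gamma_k(\theta))-|\theta|s^{2/3}}\,\mathbb Q_s(A'_s)\ge e^{-s\gamma}.
$$

Take $s=t-k$, and require also that no shot arrives in $(s,t]$. This independent event has probability $e^{-\nu k}$. On its intersection with $A'_s$, every shot that has arrived by time $t$ has reached its final value, so $Y(t)=W(s)=ty+O(t^{2/3})$. The first inequality in (1) finishes the proof. ∎

## 3. Proof of Theorem 1

Consider a cluster started at time $0$ by an ancestor whose type is $j$ with probability $\lambda_j/\lambda$. Let $X(u)$ be the sum of its claims up to time $u$, and $X$ the sum of all its claims. Then $0\le X(u)\le X$ coordinatewise, and $Z$ is a shot noise of rate $\lambda$ with these shots.

Let $V$ be an independent uniform variable on $(0,1)$. Then $Z(t)$ is distributed as the sum of a Poisson$(\lambda t)$ number of independent copies of $X(tV)$. Therefore
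$$
\Lambda_t(\theta)=\lambda\big(\mathbb Ee^{\theta\cdot X(tV)}-1\big)=\frac\lambda t\int_0^t\big(\mathbb Ee^{\theta\cdot X(u)}-1\big)\,du,
\qquad \Lambda(\theta)=\lambda\big(\mathbb Ee^{\theta\cdot X}-1\big), \tag{2}
$$
where the last identity follows by averaging over the claims. In particular, $\Lambda$ is convex and $\Lambda(0)=0$, so
$$
a\theta\cdot x-\Lambda(a\theta)\ge a\big(\theta\cdot x-\Lambda(\theta)\big),\qquad 0<a<1. \tag{3}
$$

**Lemma 3.** If $y,z\in(0,\infty)^d$ satisfy $z_j\,\mathbb E\exp\big(\sum_iB_{ij}c_{ij}(y_i-1)\big)\le y_j$ for all $j$, then $f(z)\le y$.

*Proof.* In a cluster with ancestor of type $j$, give a point of type $i$ the weight $z_i$ if its generation is less than $n$, and the weight $y_i$ if its generation is $n$. Let $w_j^{(n)}$ be the expected product of these weights. Then $w^{(0)}=y$, and conditioning on the first generation gives
$$w_j^{(n+1)}=z_j\,\mathbb E\exp\Big(\sum_iB_{ij}c_{ij}(w^{(n)}_i-1)\Big).$$
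By induction, $w^{(n)}\le y$. The cluster is finite, so the product equals $\prod_iz_i^{S_{ij}}$ for large $n$. Apply Fatou's lemma. ∎

**Step 1: $\Lambda$ and $\bar\Lambda$ are finite near $0$.** The vector $v=\sum_{n\ge0}(H^\top)^n\mathbf 1$ satisfies $\sum_ih_{ij}v_i=v_j-1$. For $y=\mathbf 1+\varepsilon v$ and small $\varepsilon>0$, (Mom) gives
$$
\mathbb E\exp\Big(\sum_iB_{ij}c_{ij}(y_i-1)\Big)=1+\varepsilon(v_j-1)+O(\varepsilon^2)<y_j .
$$
So Lemma 3 applies with some $z$ whose coordinates all exceed $1$. For small $\eta>0$ we have $M(\eta\mathbf 1)\le z$, and hence $\mathbb Ee^{\eta|X|}<\infty$. Now use (2) and $|X(u)|\le|X|$.

**Step 2: $\bar\Lambda^*=I$.** As $t\to\infty$, $X(tV)\to X$ a.s. Fatou's lemma gives $\bar\Lambda\ge\Lambda$, so $\bar\Lambda^*\le I$.

Conversely, let $\theta\in D$ and $0<a<1$. For large $t$ the variables $e^{a\theta\cdot X(tV)}$ are bounded in $L^{1/a}$, and so are uniformly integrable. Thus $\Lambda_t(a\theta)\to\Lambda(a\theta)$, and (3) gives $\bar\Lambda^*(x)\ge a(\theta\cdot x-\Lambda(\theta))$. Let $a\uparrow1$. This argument also shows that $\Lambda_t\to\Lambda$ on the interior of $D$.

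**Step 3: part (a).** Lemma 1 with $\Gamma=\bar\Lambda$ shows that $I$ is good and gives the upper bound with $I$.

Since $\log\mathbb Ee^{\theta\cdot W(t)}=t\Lambda(\theta)$, the same lemma shows that $\Lambda^*$ is good and gives the upper bound with $\Lambda^*$ for $W(t)/t$. On increasing sets this bound passes to $Z(t)/t$, because $Z(t)\le W(t)$.

For the lower bound, let $G$ be open, $x\in G$ and $\gamma>\Lambda^*(x)$. Apply Lemma 2 with $R$ so large that the ball of radius $2\gamma/R$ about $x$ lies in $G$.

**Step 4: (Fin) is sufficient, and part (c).** Assume (Fin). If $\Lambda(\theta)<\infty$ and $0<a<1$, then $a\theta$ is interior to $\{\Lambda<\infty\}$, by convexity and Step 1. So $a\theta\in D$, and letting $a\uparrow1$ in (3) gives $I\ge\Lambda^*$. Hence $I=\Lambda^*$, and part (a) is Statement KLM.

If $m=1$, then $e^{\theta X(u)}\le1+e^{\theta X}$. If $d=1$, then $M(\theta)^n\le1+M(\theta)^{S_{11}}$ for $0\le n\le S_{11}$. In both cases (2) gives $\bar\Lambda\le\Lambda+\lambda$, so (Fin) holds.

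**Step 5: (Fin) is necessary.** Suppose that the upper bound holds with $\Lambda^*$, and let $\theta\ne0$ be interior to $\{\Lambda<\infty\}$. Choose $p>q>1$ with $\Lambda(p\theta)<\infty$, and choose $b>2\lambda|\theta|\,\mathbb E|X|$.

For $s\le t$, write $Z(t)=Z'+Z''$, where $Z'$ comes from the clusters of the immigrants in $(t-s,t]$. Then $Z'$ has the law of $Z(s)$ and is independent of $Z''$. Markov's inequality gives $\mathbb P(\theta\cdot Z''\ge-bt)\ge\frac12$.

On the half-space $\{\theta\cdot x\ge a-b\}$ we have $\Lambda^*\ge p(a-b)-\Lambda(p\theta)$. Fix $a>0$ so large that this exceeds $qa$. Then there is $t_0$ such that, for all $t\ge t_0$ and $s\le t$,
$$
\mathbb P\big(\theta\cdot Z(s)\ge at\big)\le2\,\mathbb P\big(\theta\cdot Z(t)\ge(a-b)t\big)\le2e^{-qat}.
$$
So for $s\ge t_0$ we have $\mathbb P(\theta\cdot Z(s)\ge r)\le2e^{-qr}$ for all $r\ge as$. It follows that
$$
\mathbb Ee^{\theta\cdot Z(s)}=\int_{\mathbb R}e^r\,\mathbb P(\theta\cdot Z(s)\ge r)\,dr\le e^{as}+\frac2{q-1}.
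$$
Thus $\bar\Lambda(\theta)\le a$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

The function $\Lambda^*$ accounts only for completed clusters. But a number of points proportional to $t$ can be born just before time $t$, at a cost that is only exponential in $t$, and their clusters are unfinished at time $t$. The next lemma makes this precise.

**Lemma 4.** Assume (Par). There are $\delta>0$ and $\kappa<\infty$ with the following property. For every real $n\ge1$, the clusters of the immigrants arriving in $(0,\delta]$ can be constructed together with an event, called an *$n$-burst*, of probability at least $e^{-\kappa n}$. Conditionally on this event, these clusters consist of

- points in $(0,\delta]$ whose claims have total norm at most $\kappa n$, and
- independent, unconditioned clusters whose ancestors arrive on $(\delta,2\delta]$ as independent Poisson processes, at rate $n\lambda_i$ for type $i$.

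*Proof.* Implied constants depend only on the model. If $j\to i$, then $g_{ij}$ is positive near $0$ and $\mathbb P(B_{ij}>0)>0$. So there are $\delta,\beta,p>0$ and $N<\infty$ such that, for every arrow $j\to i$, a point of type $j$ is *good for $i$* with probability at least $p$. This means that
$$
B_{ij}g_{ij}(2\delta)\ge\beta,\qquad \sum_lB_{lj}c_{lj}\le N,\qquad |U_j|\le N .
$$
Such a point, if born in $(0,\delta]$, produces children of type $i$ at rate at least $\beta$ until time $2\delta$. Its whole offspring intensity has mass at most $N$.

Split the immigrants at random into $d$ independent streams, each with rates $\lambda_j/d$. Stream $i$ will supply the ancestors of type $i$. If $\lambda_i=0$, we require this stream to be empty on $(0,\delta]$, which has a fixed positive probability.

Suppose $\lambda_i>0$. Concatenating shortest paths given by (Par), we obtain an infinite chain $i=i_0\leftarrow i_1\leftarrow i_2\leftarrow\cdots$ in which immigrant types recur with gaps at most $d$. So we can choose $\ell\ge1$ with
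$$\lambda_{i_\ell}>0,\qquad 2^{\ell-1}\beta\ge n\lambda_i,\qquad 2^\ell=O(n).$$
Put $J_r=(2^{-r}\delta,2^{1-r}\delta]$. We force a binary tree whose level $r$, for $r=\ell,\dots,1$, consists of $2^{\ell-r}$ points of type $i_r$ born in $J_r$. The requirements are as follows.

1. The stream has exactly one immigrant in $(0,\delta]$, and it has type $i_\ell$ and lies in $J_\ell$. This has probability at least $e^{-O(\ell)}$.

2. Each point at a level $r\ge2$ is good for $i_{r-1}$ and has exactly two children, both of type $i_{r-1}$ and born in $J_{r-1}$. For each point, this has conditional probability at least
$$\tfrac12pe^{-N}(\beta\delta2^{1-r})^2\ge e^{-O(r)}.$$

3. Each point at level $1$ is good for $i$. Given its mark, its offspring process is then the superposition of a Poisson process of type $i$ and rate $n\lambda_i2^{1-\ell}\le\beta$ on $(\delta,2\delta]$, and an independent remainder. We require the remainder to be empty. For each point, these requirements have conditional probability at least $pe^{-N}$.

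Since $\ell+\sum_{r=1}^\ell r2^{\ell-r}=O(2^\ell)$, all requirements hold together with probability at least $e^{-O(n)}$. The claims in the tree have total norm at most $2^\ell N=O(n)$. The $2^{\ell-1}$ Poisson processes retained in requirement 3, and their descendants, have not been conditioned, and their rates add up to $n\lambda_i$. Intersecting over the $d$ streams proves the lemma. ∎

**The domain.** For $k\ge1$, put
$$\psi_k(\theta)=\lambda\int_{(k-1)\delta}^{k\delta}\big(\mathbb Ee^{\theta\cdot X(u)}-1\big)\,du\ \ge-\lambda\delta.$$
This is the logarithmic moment generating function of the contribution to $Z(k\delta)$ from the immigrants in $(0,\delta]$. Restricting the expectation to an $n$-burst gives
$$
\psi_{k+1}(\theta)\ge n\big(\psi_k(\theta)-\kappa-\kappa|\theta|\big)\qquad\text{for all }n\ge1 .
$$
So if $\psi_{k+1}(\theta)$ is finite, then $\psi_k(\theta)\le\kappa(1+|\theta|)$. Define
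$$D_K=\{\theta:\psi_k(\theta)\le\kappa(1+|\theta|)\text{ for }k=1,\dots,K\}.$$
These sets decrease, and they are closed by Fatou's lemma. Since $K\delta\Lambda_{K\delta}=\psi_1+\dots+\psi_K$, we have shown that
$$
\Lambda_{(K+1)\delta}=\infty\quad\text{outside }D_K. \tag{4}
$$

By (2), $t(\Lambda_t+\lambda)$ is non-decreasing in $t$. Hence
$$\bigcap_KD_K\subseteq D\subseteq\{\theta:\Lambda_t(\theta)<\infty\text{ for all }t\}.$$
By (4), the three sets are equal. This is the stated description of $D$.

**The lower bound.** By Theorem 1(a), only the lower bound with $I$ remains. Let $G$ be open, $x\in G$ and $\gamma>I(x)$. Choose $R$ so that the ball of radius $3\gamma/R$ about $x$ lies in $G$.

The function $\Lambda$ is lower semicontinuous by Fatou's lemma. So the sets
$$\{\theta\in D_K:\ |\theta|\le R,\ \theta\cdot x-\Lambda(\theta)\ge\gamma\}$$
are compact. They decrease, and their intersection is empty because $\gamma>I(x)$. Fix $K$ for which the set is empty, and put $\tau=(K+1)\delta$ and $\kappa'=(K+1)\kappa$.

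For $\varepsilon>0$, let $\Gamma=\Lambda+\varepsilon\tau\Lambda_\tau$. By (4) and the inequality $\Lambda_\tau\ge-\lambda$,
$$
\theta\cdot x-\Gamma(\theta)<\gamma_\varepsilon:=\gamma+\varepsilon\tau\lambda\qquad\text{for all }|\theta|\le R. \tag{5}
$$

For large $t$, divide $(t-\tau-\delta,t-\delta]$ into $K+1$ intervals of length $\delta$. Require an $\varepsilon t$-burst in each of them, and no immigrant in $(t-\delta,t]$. By independence, this has probability at least $e^{-\kappa'\varepsilon t-\lambda\delta}$. Conditionally on it, $Z(t)$ is within $\kappa'\varepsilon t$ of the sum of two independent vectors.

- The first comes from the immigrants up to time $t-\tau-\delta$. It is the value at time $t$ of a shot noise of rate $\lambda$ with shots $X(u)1_{\{u\ge\tau+\delta\}}$.
- The second comes from ancestors arriving on $(t-\tau,t]$ at rates $\varepsilon t\lambda_i$. It is the sum of a Poisson$(\varepsilon\lambda\tau t)$ number of copies of $X(\tau V)$. So it has the law at time $t$ of a shot noise of rate $\varepsilon\lambda\tau$ with constant shots $X(\tau V)$.

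The superposition of these two shot noises is a shot noise whose function in Lemma 2 is $\Gamma$. By (5) and Lemma 2,
$$
\liminf_{t\to\infty}\tfrac1t\log\mathbb P\big(|Z(t)/t-x|<2\gamma_\varepsilon/R+\kappa'\varepsilon\big)\ge-\gamma_\varepsilon-\kappa'\varepsilon .
$$
For small $\varepsilon$ this ball lies in $G$. Let $\varepsilon\downarrow0$, and then $\gamma\downarrow I(x)$. This proves Theorem 2. ∎

## 5. Proof of Theorem 3

In both examples $m=d$, and $U_j$ has the law of $e_j+\xi$, where $\xi$ is uniform on $[0,1]^d$. Then $M$ is continuous, and
$$\log M_j(\theta)=\theta_j+\chi(\theta),\qquad \chi(\theta)=\log\mathbb Ee^{\theta\cdot\xi}.$$
For $w\in\mathbb R^d$, the continuous non-increasing map $s\mapsto\chi(w-s\mathbf 1)$ has a fixed point $s$. Then $\log M_j(w-s\mathbf 1)=w_j$ for every $j$. So $M$ maps $\mathbb R^d$ onto $(0,\infty)^d$, and Assumption 3 of [7] holds.

For fixed $\theta$, let $\varphi_j(u)$ denote $\mathbb Ee^{\theta\cdot X(u)}$ given that the ancestor has type $j$. Conditioning on the first generation gives
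$$
\varphi_j(u)=M_j(\theta)\,\mathbb E\exp\Big(\sum_iB_{ij}\int_0^ug_{ij}(u-v)\big(\varphi_i(v)-1\big)\,dv\Big), \tag{6}
$$
where infinite values are allowed. By (2), if $\lambda_1>0$ and $\int_0^1\varphi_1=\infty$, then $\bar\Lambda(\theta)=\infty$.

### (a) The wrong rate function

Let $d=2$ and $\lambda_1=\lambda_2=1$. Let the $B_{ij}$ be independent and uniform on $[\frac12,\frac32]$, and take
$$
g_{11}=g_{22}=\tfrac12\,1_{[0,1]},\qquad g_{21}=1_{[0,10]},\qquad g_{12}=\tfrac1{100}\,1_{[0,1]}.
$$
The spectral radius of $H$ is $\frac12+10^{-1/2}<1$. Choose $\theta$ with $M(\theta)=(10,\frac13)$.

Lemma 3 applies with $z=(11,\frac12)$ and $y=(1,\frac12)$, because
$$11\,\mathbb Ee^{-5B_{21}}\le11e^{-5/2}<1,\qquad \tfrac12\,\mathbb Ee^{-B_{22}/4}\le\tfrac12.$$
Since $M\le z$ near $\theta$, the function $\Lambda$ is finite near $\theta$.

Put $\Phi(u)=\int_0^u\varphi_1$, and suppose that $\Phi(1)<\infty$. For $u\le1$, equation (6), Jensen's inequality and $\varphi_2\ge0$ give
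$$\varphi_1(u)\ge10\,e^{(\Phi(u)-u)/2-u}\ge10\,e^{\Phi(u)/2-3/2}.$$
Therefore
$$
2>2\big(1-e^{-\Phi(1)/2}\big)=\int_0^1e^{-\Phi(u)/2}\varphi_1(u)\,du\ge10e^{-3/2}>2,
$$
a contradiction. So $\bar\Lambda(\theta)=\infty$ and (Fin) fails. By Theorem 1(b), Statement KLM is false for this model. ∎

**Remark.** The gap in [7] is in part (i) of the proof of Proposition 1, at the step marked $(*)$ in the upper bound. When $z$ has coordinates on both sides of $1$, monotone convergence is applied to a decreasing family whose members may all have infinite expectation. That happens in this example.

Moreover, the true limiting cumulant is not steep here. It equals $\Lambda$ on the interior of $D$, and the segment from $0$ to $\theta$ leaves $D$ at a point near which $\Lambda$ is finite and smooth. So Theorem 2 cannot be obtained by verifying steepness.

### (b) No LDP

Let $d=3$ and $(\lambda_1,\lambda_2,\lambda_3)=(1,0,0)$. Take $g_{21}=1_{[0,1]}$ and $g_{32}=1_{[0,10]}$, and let all other $g_{ij}$ vanish. Then $H$ is nilpotent, and $X(u)=X$ for $u\ge11$. Define
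$$b_1=1,\qquad t_k=e^{b_k^2},\qquad b_{k+1}=t_k^2.$$
Let $B=B_{21}$ take the value $b_k$ with probability proportional to $e^{-b_k}$. Then $\mathbb Ee^{B/2}<\infty$ and $\mathbb Ee^B=\infty$. The other mark coordinates are independent and uniform on $[\frac12,\frac32]$.

*The LDP with rate function $\Lambda^*$ fails.* Choose $\theta$ with $M(\theta)=(1,10,\frac13)$. Lemma 3 with $z=(2,11,\frac12)$ and $y=(2,1,\frac12)$ shows that $\Lambda$ is finite near $\theta$. By (6) and Jensen's inequality, $\varphi_2\ge10/e>3$ on $[0,1]$. Hence $\varphi_1(u)\ge\mathbb Ee^{2uB}=\infty$ for $u\in[\frac12,1]$. So (Fin) fails, and Theorem 1(b) applies.

*That LDP holds along $(t_k)$.* Let $A_k$ be the event that every immigrant up to time $t_k$ has $B\le b_k$. Then
$$\mathbb P(A_k^c)\le t_k\,e^{-t_k^2/2}\,\mathbb Ee^{B/2},$$
which is superexponentially small in $t_k$.

Given $B$, the vector $X$ is a bounded claim plus a Poisson$(B)$ number of i.i.d. vectors that have all exponential moments. So for every fixed $\zeta\in\mathbb R^3$, uniformly in $u$,
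$$\mathbb E[e^{\zeta\cdot X(u)};B\le b_k]\le\mathbb E[e^{|\zeta||X|};B\le b_k]\le e^{O(b_k)}=o(t_k).$$
Summing over the Poisson number of immigrants, and splitting the integral at $u=11$, we get
$$
\log\mathbb E[e^{\zeta\cdot Z(t_k)};A_k]=\int_0^{t_k}\big(\mathbb E[e^{\zeta\cdot X(u)};B\le b_k]-1\big)\,du\le(t_k-11)\Lambda(\zeta)+o(t_k).
$$
Lemma 1 gives the upper bound with $\Lambda^*$ along $(t_k)$ under $\mathbb P(\cdot\mid A_k)$, and hence under $\mathbb P$. The lower bound holds by Theorem 1(a).

A sequence of laws on $\mathbb R^m$ satisfies the LDP at a given speed with at most one rate function [2, Lemma 4.1.4]. So any LDP for $Z(t)/t$ would have rate function $\Lambda^*$, which we have excluded. ∎
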